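\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}

\begin{document}

\title[A short proof of multiplicity bounds]{A short proof of multiplicity bounds for zeros of primitive $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{abstract}
We give a short proof, which can be checked by hand, of the bounds of Gon\c{c}alves, de Laat, and Leijenhorst on the proportion of zeros of small multiplicity of an automorphic $L$-function under GRH. One explicit piecewise cubic function and the Fej\'er kernel replace their computer calculations, and two of their three bounds improve.
\end{abstract}

\maketitle

\section{Introduction}

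Fix an irreducible cuspidal automorphic representation $\pi$ of $\mathrm{GL}_m/\Q$. We assume throughout the Generalized Riemann Hypothesis (GRH) for its $L$-function $L(s,\pi)$. List the nontrivial zeros with nonnegative ordinate as $\rho_j=1/2+i\ga_j$, where $0\le\ga_1\le\ga_2\le\ldots$ and each zero $\rho$ appears as often as its multiplicity $m_\rho$. We want to compare
\[
N(T)=\#\{j:\ga_j\le T\}\quad\text{and}\quad Z_n(T)=\#\{j:\ga_j\le T,\ m_{\rho_j}\le n-1\}.
\]

The only fact about $L$-functions we need is the correlation theorem of Rudnick and Sarnak \cite[Theorem~1.2 and Sections~3--4]{RS}, which extends work of Montgomery \cite{Mon} and Hejhal \cite{Hej} on pairs and triples of zeros of the zeta function. To state it, equip $V_n=\{\xi\in\R^n:\xi_1+\ldots+\xi_n=0\}$ with the permutation invariant measure $d\xi=d\xi_1\cdots d\xi_{n-1}$, and set
\[
S(x)=\frac{\sin(\pi x)}{\pi x},\qquad W_n(x)=\det\big[S(x_i-x_j)\big]_{i,j=1}^n .
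\]
Suppose that $m\le3$, that $\Phi\in C_c^\infty(V_n)$ is symmetric in its $n$ variables and supported in $|\xi_1|+\ldots+|\xi_n|<2/m$, and that $f(x)=\int_{V_n}\Phi(\xi)e^{2\pi i x\cdot\xi}\,d\xi$. Then, under GRH,
\begin{equation}\label{eq:RS}
\lim_{T\to\infty}\frac1{N(T)}\sum_{\substack{j_1,\ldots,j_n\text{ distinct}\\ \ga_{j_1},\ldots,\ga_{j_n}\le T}}
f\big(\tfrac{m\log T}{2\pi}\ga_{j_1},\ldots,\tfrac{m\log T}{2\pi}\ga_{j_n}\big)=\nu_n(f),
\end{equation}
where
\[
\nu_n(f)=\int_{\R^{n-1}}f(x,0)\,W_n(x,0)\,dx .
\]
For general $m$ the theorem carries a hypothesis on the coefficients of $L(s,\pi)$, which is verified for $m\le 3$ in \cite[Proposition~2.4]{RS}. From the cases $n=2$ and $n=3$ of \eqref{eq:RS} we deduce the following.

\begin{theorem}\label{main}
If $\pi$ is an irreducible cuspidal automorphic representation of $\mathrm{GL}_m/\Q$ and $L(s,\pi)$ satisfies GRH, then
\[
\liminf_{T\to\infty}\frac{Z_n(T)}{N(T)}\ge
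\begin{cases}
0.9614&\text{for $(n,m)=(3,1)$,}\\
5/12=0.4166\ldots&\text{for $(n,m)=(3,2)$,}\\
0.9871&\text{for $(n,m)=(4,1)$.}
\end{cases}
\]
\end{theorem}

With the constants $0.9614$, $0.2997$, and $0.9787$, this is the main theorem of Gon\c{c}alves, de Laat, and Leijenhorst \cite{GLL}, and theirs is the only earlier proof we know. They obtain the first bound from a symmetry-reduced semidefinite program, solved in ball arithmetic with polynomials of degree up to $60$. Their other two bounds assume that Maple sums certain lattice series correctly, an assumption that Theorem~\ref{main} removes. For the zeta function, Conrey, Ghosh, and Gonek \cite{CGG} had earlier reached $0.955$ for $n=3$ by another method. There has also been much recent progress on simple and distinct zeros of the zeta function \cite{AF,Lam,Xu}, none of which is used here.

From \cite{GLL} we keep the idea of carrying Montgomery's positivity argument over to higher correlations, with the square of a single symmetric function as test function. Three observations make the rest short. First, the $n$-level correlation is not the best tool for every $Z_n$: the case $(3,2)$ follows from pair correlation, and the case $(4,1)$ from the same estimate as $(3,1)$. Second, the triple correlation integral can be written in terms of antiderivatives, so that no convolution over a hexagon has to be computed. Third, if the Fourier transform is allowed to have creases along the diagonals of the hexagon, then degree $3$ does as well as degree $60$.

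These three steps occupy Sections~\ref{sec:reduction}, \ref{sec:form}, and \ref{sec:cubic}. The numerical work that remains consists of five integrals of polynomials, which are written out in Section~\ref{sec:cubic}.

\section{Reduction to pairs and triples}\label{sec:reduction}

The number of terms in \eqref{eq:RS} with $\ga_{j_1}=\ldots=\ga_{j_n}$ is
\[
M_n(T)=\sum_{\ga_j\le T}(m_{\rho_j}-1)\cdots(m_{\rho_j}-n+1).
\]
Every summand is nonnegative. An index with $m_{\rho_j}\ge3$ contributes at least $2$ to both $M_2$ and $M_3$, and an index with $m_{\rho_j}\ge4$ contributes at least $6$ to $M_3$. Hence
\begin{equation}\label{eq:count}
N-Z_3\le\frac{M_2}2,\qquad N-Z_3\le\frac{M_3}2,\qquad N-Z_4\le\frac{M_3}6 .
\end{equation}

The next lemma is the positivity argument of \cite{Mon} and \cite[Section~2]{GLL}. Write $\Omega_n=\{\xi\in V_n:|\xi_1|+\ldots+|\xi_n|\le2\}$. Functions on $\Omega_n$ are extended by zero to $V_n$.

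\begin{lemma}\label{lem:pos}
Let $m\le 3$, let $\ph\in L^2(\Omega_n)$ be real, even, and symmetric, and put $G(x)=\int\ph(\xi)e^{\pi i x\cdot\xi/m}\,d\xi$. If $G(0)\neq0$, then
\[
\limsup_{T\to\infty}\frac{M_n(T)}{N(T)}\le\frac{\nu_n(G^2)}{G(0)^2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\ph$ is smooth with compact support in the interior of $\Omega_n$. Then \eqref{eq:RS} applies to $f=G^2$, with $\Phi(\xi)$ a multiple of $(\ph*\ph)(2m\xi)$. Since $G$ is real, all terms of the sum are nonnegative, and the $M_n(T)$ terms with equal ordinates have the value $G(0)^2$. This gives the inequality.

A general $\ph$ is an $L^2$ limit of such smooth functions, which can be made even and symmetric by averaging. Both $G(0)$ and $\nu_n(G^2)$ depend continuously on $\ph\in L^2(\Omega_n)$, the latter by Plancherel's theorem and the boundedness of $W_n$. So the inequality passes to the limit.
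\end{proof}

For $n=m=2$ and $\ph=1/2$ we get $G(x)=S((x_1-x_2)/2)$. The Fourier transform of $S^2$ is $(1-|v|)_+$, so
\[
\nu_2(G^2)=\int_\R S(x/2)^2\big(1-S(x)^2\big)\,dx=2-\int_{-1/2}^{1/2}2(1-2|v|)(1-|v|)\,dv=\frac76 .
\]
The first inequality in \eqref{eq:count} now gives the bound $1-7/12=5/12$, which is the case $(3,2)$ of Theorem~\ref{main}.

Since $1-0.0772/2=0.9614$ and $1-0.0772/6>0.9871$, the other two inequalities in \eqref{eq:count} reduce both remaining cases to the estimate
\begin{equation}\label{eq:goal}
\limsup_{T\to\infty}\frac{M_3(T)}{N(T)}\le0.0772\qquad\text{for }m=1 .
\end{equation}

\section{The quadratic form on the hexagon}\label{sec:form}

From now on $n=3$ and $m=1$. For $\xi\in V_3$ put
\begin{equation}\label{eq:r}
r(\xi)=\max_i|\xi_i|=\tfrac12\big(|\xi_1|+|\xi_2|+|\xi_3|\big),
\end{equation}
so that $\Omega_3$ is the hexagon $r\le1$. We use the coordinates $\xi=(u-t/2,\,-u-t/2,\,t)$. In these, $d\xi=du\,dt$, the hexagon is given by $|t|\le1$ and $|u|\le1-|t|/2$, and an even symmetric function $\ph$ is even in $u$ and in $t$ separately. The part of the hexagon with $u,t\ge0$ consists of the two triangles in Figure~\ref{fig:hex},
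\[
\Delta=\{0\le t/2\le u\le1-t/2\}\quad\text{and}\quad\Delta'=\{0\le u\le t/2\le1/2\}.
\]

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.4]
\fill[gray!45] (0,0) -- (1,0) -- (0.5,1) -- cycle;
\fill[gray!18] (0,0) -- (0.5,1) -- (0,1) -- cycle;
\draw[ultra thin,->] (-1.25,0) -- (1.3,0) node[right] {$u$};
\draw[ultra thin,->] (0,-1.15) -- (0,1.25) node[above] {$t$};
\draw[thick] (1,0) -- (0.5,1) -- (-0.5,1) -- (-1,0) -- (-0.5,-1) -- (0.5,-1) -- cycle;
\draw[dashed] (0.5,1) -- (-0.5,-1);
\draw[dashed] (-0.5,1) -- (0.5,-1);
\draw[dashed] (-1,0) -- (1,0);
\node at (0.52,0.35) {$\Delta$};
\node at (0.19,0.78) {$\Delta'$};
\end{tikzpicture}
\caption{The hexagon $\Omega_3$, its diagonals, and the triangles $\Delta$ and $\Delta'$.}
\label{fig:hex}
\end{figure}

Integrating $\ph$ first in $u$ and then in $t$, we define
\[
a(u,t)=\int_0^u\ph(v,t)\,dv,\qquad h(t)=a(1-|t|/2,\,t),\qquad b(t)=\int_0^th(v)\,dv .
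\]

\begin{lemma}\label{lem:form}
For $\ph$ and $G$ as in Lemma~\ref{lem:pos} we have $G(0)=4b(1)$ and $\nu_3(G^2)=24\,Q$, where
\[
Q=\int_\Delta\ph^2-\int_{\Delta\cup\Delta'}a^2-\int_0^1\Big(1+\frac t2\Big)h(t)^2\,dt+\int_0^1b(t)^2\,dt+\frac{b(1)^2}3 .
\]
\end{lemma}

\begin{proof}
The integral of $\ph$ along the horizontal chord at height $t$ is $2h(t)$, so $G(0)=4b(1)$. Expanding the determinant gives
\[
W_3(x)=1-\sum_{i<j}S(x_i-x_j)^2+2\,S(x_1-x_2)S(x_2-x_3)S(x_3-x_1).
\]
The Fourier transforms of these terms are well known (see \cite{Hej}). From $S(y)=\frac12\int_{-1}^1e^{\pi iwy}\,dw$ we get
\begin{align*}
S(x_1-x_2)^2&=\frac14\int_\R(2-|w|)_+\,e^{\pi iw(x_1-x_2)}\,dw,\\
S(x_1-x_2)S(x_2-x_3)S(x_3-x_1)&=\frac18\int_{V_3}(2-r(\eta))_+\,e^{\pi ix\cdot\eta}\,d\eta .
\end{align*}
For the second formula, write the left side as an integral over $w\in[-1,1]^3$ and substitute $\eta=(w_1-w_3,\,w_2-w_1,\,w_3-w_2)$. Then $r(\eta)=\max w_i-\min w_i$, so for fixed $\eta$ the variable $w_1$ runs over an interval of length $(2-r(\eta))_+$.

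For $\eta\in V_3$, Plancherel's theorem on the plane $x_3=0$ gives
\[
\int_{\R^2}G(x)^2e^{\pi ix\cdot\eta}\,dx_1\,dx_2=4\int\ph(\xi)\ph(\xi-\eta)\,d\xi .
\]
This vanishes for $r(\eta)>2$, so the positive parts above can be dropped. The three terms $S(x_i-x_j)^2$ contribute equally by symmetry, and we find
\begin{equation}\label{eq:three}
\nu_3(G^2)=4\int\ph^2-3A+B,
\end{equation}
with
\begin{align*}
A&=\iiint\ph(u,t)\ph(v,t)\,(2-|u-v|)\,du\,dv\,dt,\\
B&=\iint\ph(\xi)\ph(\xi')\,\big(2-r(\xi-\xi')\big)\,d\xi\,d\xi' .
\end{align*}

We evaluate both with the classical formula for Gini's mean difference: if $g$ is even and integrable on $[-\ell,\ell]$ and $F(w)=\int_0^wg$, then
\begin{equation}\label{eq:gini}
\int_{-\ell}^\ell\int_{-\ell}^\ell g(u)g(v)\,|u-v|\,du\,dv=4\ell F(\ell)^2-4\int_0^\ell F(w)^2\,dw .
\end{equation}
Indeed, $|u-v|$ is the measure of the set of $w$ between $u$ and $v$, so the left side equals $2\int_{-\ell}^\ell(F(\ell)+F(w))(F(\ell)-F(w))\,dw$.

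Applying \eqref{eq:gini} on each chord, with $\ell=1-|t|/2$, we obtain
\[
A=2\int_0^1\Big(8h(t)^2-4\Big(1-\frac t2\Big)h(t)^2\Big)dt+8\int_{\Delta\cup\Delta'}a^2
=8\int_0^1\Big(1+\frac t2\Big)h^2\,dt+8\int_{\Delta\cup\Delta'}a^2 .
\]
In $B$, by \eqref{eq:r} and symmetry, we may replace $r(\xi-\xi')$ by $\frac32|\xi_3-\xi_3'|$. Applying \eqref{eq:gini} to $h$ then gives
\[
B=32\,b(1)^2-6\int_{-1}^1\int_{-1}^1h(t)h(t')\,|t-t'|\,dt\,dt'=8\,b(1)^2+24\int_0^1b^2\,dt .
\]
Finally, $\int\ph^2=6\int_\Delta\ph^2$ by symmetry. Substituting into \eqref{eq:three} proves the lemma.
\end{proof}

For $m=1$, Lemmas~\ref{lem:pos} and \ref{lem:form} together say that
\begin{equation}\label{eq:bound}
\limsup_{T\to\infty}\frac{M_3(T)}{N(T)}\le\frac{3\,Q}{2\,b(1)^2}.
\end{equation}
As a check, $\ph=1$ gives $13/90$, in agreement with the first entry of \cite[Table~2]{GLL}. The function $\ph=4-3r$ has $h(t)=\frac52-2t$ for $t\ge0$, $b(1)=\frac32$, and
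\[
Q=\tfrac94-\tfrac{15}{16}-\tfrac{143}{48}+\tfrac{31}{30}+\tfrac34=\tfrac7{60}.
\]
It gives $7/90=0.0777\ldots$, and hence already the proportions $0.9611$ and $0.9870$. To reach \eqref{eq:goal} we use a cubic.

\section{A piecewise cubic test function}\label{sec:cubic}

With $|\xi|^2=\xi_1^2+\xi_2^2+\xi_3^2=2u^2+\frac32t^2$, let
\[
\boxed{\;\ph(\xi)=26-10\,r^3+(24-19\,r)\big(1-|\xi|^2\big)\qquad\text{on }\Omega_3.\;}
\]
This function is real, even, and symmetric. The motivation for its shape, which plays no role in the proof, is that the chord length $2-|t|$ has a corner at $t=0$. One therefore expects a good $\ph$ to have creases along the diagonals $\xi_i=0$, as $r$ does. The coefficients come from minimizing \eqref{eq:bound} over the span of $1$, $r$, $r^3$, $|\xi|^2$, $r|\xi|^2$, rescaling, and choosing nearby integers.

We first find $a$, $h$, and $b$. On $\Delta'$ we have $r=t$, so
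\[
\ph=p(t)+q(t)u^2\quad\text{and}\quad a=p(t)u+\tfrac13q(t)u^3,
\]
where $p(t)=50-19t-36t^2+\frac{37}2t^3$ and $q(t)=38t-48$. On $\Delta$ we have $r=u+t/2$, and we use the coordinates $0\le t\le r\le1$. There
\begin{align*}
\ph&=50-19r-10r^3+q(r)\,(r^2-rt+t^2),\\
a&=r\,a_1(v)+r^2a_2(v)+r^3a_3(v)+r^4a_4(v),\qquad v=t/r,
\end{align*}
with
\begin{align*}
a_1&=50-25v,& a_3&=-16+24v-48v^2+20v^3,\\
a_2&=-\tfrac{19}2,& a_4&=7-\tfrac{38}3v+19v^2-\tfrac52v^4 .
\end{align*}
To verify this, note that the derivative of this expression in $r$ at fixed $t$ is $\ph$, and that on the common edge of $\Delta$ and $\Delta'$ both formulas for $a$ give $25t-\frac{19}2t^2-20t^3+\frac{65}6t^4$. Setting $r=1$ we find, for $0\le t\le1$,
\begin{align*}
6h(t)&=189-82t-174t^2+120t^3-15t^4,\\
6b(t)&=189t-41t^2-58t^3+30t^4-3t^5 .
\end{align*}
In particular, $b(1)=39/2$.

We now evaluate the integrals in $Q$. On $[0,1]$ the function $1-v+v^2$ has mean $\frac56$ and variance $\frac1{180}$. Since $dt\,dr=r\,dv\,dr$ on $\Delta$, this gives
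\[
I_1=\int_\Delta\ph^2=\int_0^1\Big(\big(50-19r-40r^2+\tfrac{65}3r^3\big)^2+\frac{r^4q(r)^2}{180}\Big)\,r\,dr=\frac{121274}{315}.
\]
On $\Delta'$ we integrate over $0\le u\le t/2$ first:
\begin{align*}
I_2=\int_{\Delta'}a^2&=\int_0^1\Big(\frac{t^3p^2}{24}+\frac{t^5pq}{240}+\frac{t^7q^2}{8064}\Big)\,dt\\
&=\frac{52597}{10080}-\frac{22219}{100800}+\frac{29}{8640}=\frac{378067}{75600}.
\end{align*}
The inner products $c_{jk}=\int_0^1a_j(v)a_k(v)\,dv$ are
\[
(c_{jk})=\begin{pmatrix}
\frac{4375}3&-\frac{1425}4&-550&\frac{4225}{18}\\[3pt]
-\frac{1425}4&\frac{361}4&\frac{285}2&-\frac{247}4\\[3pt]
-550&\frac{285}2&\frac{8048}{35}&-\frac{42493}{420}\\[3pt]
\frac{4225}{18}&-\frac{247}4&-\frac{42493}{420}&\frac{170201}{3780}
\end{pmatrix},
\]
and therefore
\[
I_3=\int_\Delta a^2=\sum_{j,k=1}^4\frac{c_{jk}}{j+k+2}=\frac{1317913}{8400}.
\]
Squaring $6h$ and $6b$ gives
\begin{align*}
36h^2&=35721-30996t-59048t^2+73896t^3+4926t^4\\
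&\qquad-39300t^5+19620t^6-3600t^7+225t^8,\\
36b^2&=35721t^2-15498t^3-20243t^4+16096t^5-230t^6\\
&\qquad-3234t^7+1248t^8-180t^9+9t^{10},
\end{align*}
so that
\[
I_4=\int_0^1\Big(1+\frac t2\Big)h^2\,dt=\frac{7661261}{15120}\quad\text{and}\quad I_5=\int_0^1b^2\,dt=\frac{29341363}{166320}.
\]

Collecting the terms, we have
\begin{align*}
Q&=I_1-I_2-I_3-I_4+I_5+\tfrac{507}4\\
&<384.9969-5.0008-156.8944-506.6971+176.4152+126.75<19.57 .
\end{align*}
By \eqref{eq:bound},
\[
\limsup_{T\to\infty}\frac{M_3(T)}{N(T)}\le\frac{2Q}{507}<\frac{39.14}{507}<0.0772 .
\]
This is \eqref{eq:goal}, and the proof of Theorem~\ref{main} is complete.\qed

\medskip

The exact values are $Q=4068499/207900$ and $2Q/507=0.07719723\ldots$. The latter is slightly smaller than the value $0.077197284$ obtained in \cite[Table~1]{GLL} with polynomials of degree $60$.

\end{document}
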